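\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,total={6in,8.5in}]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{IntroVortex}{Theorem~\ref{thm:vortex}}
\newtheorem*{IntroNegative}{Theorem~\ref{thm:negative}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Lyapunov function for thermostats]{A Lyapunov function for thermostats of holomorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mettler and Paternain that the thermostat flow of a solution to the coupled vortex equations is Anosov. For a differential of degree $m$ we exhibit a Lyapunov function for the linearised flow which is homogeneous of degree $m$, and whose derivative is a sum of squares when the curvature is negative. The same argument shows that every holomorphic differential of degree $m\geqslant 2$ on a closed negatively curved surface defines an Anosov thermostat.
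\end{abstract}

\maketitle

\section{Introduction}

We study the thermostat flows determined by a closed, connected, oriented Riemannian surface $(M,g)$ with $\chi(M)<0$ and a differential $A$ of degree $m\geqslant 2$. Evaluating $A$ on unit vectors gives a function $A(v,\dots,v)=b+ia$ on the unit tangent bundle $SM$. The \emph{thermostat associated to $(g,A)$} is the flow $\phi$ generated by $F:=X+aV$, where $X$ generates the geodesic flow and $V$ the rotation of the fibres. The pair $(g,A)$ is said to solve the \emph{coupled vortex equations} if
\begin{equation}\label{eq:vortex}
\bar\partial A=0\quad\text{and}\quad K_g=-1+(m-1)|A|_g^2,
\end{equation}
with $K_g$ the Gauss curvature. For $m=2$ these flows go back to Paternain~\cite{P}, and Ceki\'c and Paternain~\cite{CP} identified them with the quasi-Fuchsian flows of Ghys. For $m=3$ they are time changes of Hilbert geodesic flows, whose hyperbolicity is due to Benoist~\cite{B}, see~\cite[\S6.2]{MP1}. Our aim is a simple proof of the main result of~\cite{MP1}, Theorem~5.1 there, which covers all degrees:

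\begin{IntroVortex}[Mettler--Paternain]
The thermostat associated to a solution $(g,A)$ of~\eqref{eq:vortex} is Anosov.
\end{IntroVortex}

The proof in~\cite{MP1} first obtains a dominated splitting from Wojtkowski's theory of quadratic forms~\cite{W2}. It then describes the two invariant lines as limits of solutions to a Riccati equation. Finally it determines the signs of their slopes by a comparison argument, using the inequality $K_g<0$. The sequel~\cite{MP2}, which allows fractional degrees, follows the same plan. The passage from domination to hyperbolicity needs a real argument, since a thermostat can have the first property without the second~\cite{EM}.

We replace these three stages by one identity. In suitable linear coordinates $(y,z)$ transverse to $F$, the linearised flow satisfies, for $y>0$,
\[
\frac{d}{dt}\left(y^{m-1}z\right)=y^{m-2}\Big((m-1)\,\dot y^2+\big((m-1)a^2-K_g\big)y^2\Big).
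\]
This plays the part of the formula $\frac{d}{dt}(y\dot y)=\dot y^2-K_gy^2$ for Jacobi fields along geodesics. It holds for every metric and every holomorphic differential, and it leads directly to:

\begin{IntroNegative}
If $A$ is holomorphic and $K_g<0$, then the thermostat associated to $(g,A)$ is Anosov.
\end{IntroNegative}

There is no restriction here on the size of $A$. Under these hypotheses \cite[Proposition~4.7]{MP1} gives the Anosov property for $m=2$ and a dominated splitting for $m\geqslant 3$; we have not found the stronger conclusion for $m\geqslant 3$ in the literature. The curvature equation in~\eqref{eq:vortex} is then needed only to see that $K_g<0$, which takes one application of the maximum principle.

Two ingredients come from~\cite{MP1}: the coordinates $(y,z)$ and the inequality $K_g<0$. Both are proved again below. Detecting hyperbolicity by a monotone function on tangent vectors is the method of Lewowicz~\cite{L} and Wojtkowski~\cite{W1,W2}, and Katok and Burns~\cite{KB} allow homogeneous functions that are not quadratic. What we add is the function $y^{m-1}z$ and the identity above. Beyond basic surface geometry, the only result we quote is the strong maximum principle.

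\section{Preliminaries on thermostats and differentials}

Let $J$ be the complex structure of $(M,g)$ and put $H:=[V,X]$. The flow of $H$ moves a unit vector $v$ by parallel transport in the direction $Jv$. The fields $X,H,V$ frame $SM$, and the structure equations of $g$ read
\begin{equation}\label{eq:brackets}
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=K_gV.
\end{equation}
We regard functions on $M$ as functions on $SM$. Recall that $\phi$ is \emph{Anosov} if $TSM$ is the direct sum of $\R F$ and two continuous invariant line bundles, one contracted by $d\phi_t$ and the other by $d\phi_{-t}$, at a uniform exponential rate as $t\to+\infty$.

\subsection{Holomorphic differentials}
From now on $A$ is a holomorphic section of the $m$-th power of the canonical bundle. As in~\cite{MP1}, its norm is normalised by $|A|_g^2=a^2+b^2$. Rotating $v$ through an angle $\vartheta$ multiplies $A(v,\dots,v)$ by $e^{im\vartheta}$, so $V(b+ia)=im(b+ia)$. In terms of the Levi-Civita connection, $\bar\partial A=0$ means $\nabla_{Jv}A=i\nabla_vA$, that is, $H(b+ia)=iX(b+ia)$. In particular,
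\begin{equation}\label{eq:CR}
Va=mb,\qquad Vb=-ma,\qquad Ha=Xb.
\end{equation}

\subsection{Jacobi equations}
We use the frame $(F,W,V)$ with $W:=H+bV$, which is the gauge of~\cite[Lemma~4.5]{MP1}. Set
\[
k:=(m-1)(a^2+b^2)-K_g.
\]
By~\eqref{eq:brackets} and~\eqref{eq:CR} we have $Fb=Ha-ma^2$ and $[F,H]=-aF+(K_g+a^2-Ha)V$, and hence
\begin{align*}
[F,V]&=-H-mbV=-W-(m-1)bV,\\
[F,W]&=[F,H]+(Fb)V+b[F,V]=-aF-bW-kV.
\end{align*}
Write the image of a tangent vector under $d\phi_t$ as $x(t)F+y(t)W+z(t)V$. Applying $d\phi_{-t}$ and differentiating in $t$ gives $\dot xF+\dot yW+\dot zV+y[F,W]+z[F,V]=0$. Thus
\begin{equation}\label{eq:jacobi}
\dot x=ay,\qquad \dot y=by+z,\qquad \dot z=ky+(m-1)bz,
\end{equation}
where the coefficients are evaluated along the orbit.

The last two equations define a linear flow $\rho_t$ on $E:=TSM/\R F\simeq SM\times\R^2$. For $\xi=(y,z)$ in a fibre $E_v$ we put $|\xi|^2:=y^2+z^2$.

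\section{Hyperbolicity in negative curvature}

Define a continuous function on $E$ by
\[
Q(\xi):=\sgn(y)\,|y|^{m-1}z.
\]
It satisfies $Q(c\,\xi)=|c|^mQ(\xi)$ for $c\in\R$ and $|Q(\xi)|\leqslant|\xi|^m$.

\begin{Lemma}\label{lem:Q}
Suppose $K_g<0$. Then $Q$ is strictly increasing along every non-zero orbit of $\rho$. Moreover, there is a constant $\mu>0$ such that $\dot Q\geqslant\mu|Q|$ wherever $y\neq0$.
\end{Lemma}

\begin{proof}
For $y\neq0$, equations~\eqref{eq:jacobi} give
\begin{equation}\label{eq:key}
\begin{split}
\dot Q&=|y|^{m-2}\big((m-1)\dot yz+y\dot z\big)\\
&=|y|^{m-2}\big((m-1)z^2+2(m-1)byz+ky^2\big)\\
&=|y|^{m-2}\Big((m-1)(z+by)^2+\big((m-1)a^2-K_g\big)y^2\Big).
\end{split}
\end{equation}
The last factor is a positive definite quadratic form in $(y,z)$. Since $SM$ is compact, it is at least $\mu|yz|$ for some $\mu>0$. Hence $\dot Q>0$ and $\dot Q\geqslant\mu|Q|$ where $y\neq0$. Along a non-zero orbit the zeros of $y$ are isolated, because $\dot y=z\neq0$ at each of them. So $Q$ is strictly increasing.
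\end{proof}

\begin{Theorem}\label{thm:negative}
If $A$ is holomorphic and $K_g<0$, then the thermostat associated to $(g,A)$ is Anosov.
\end{Theorem}

\begin{proof}
The sets
\[
E^s:=\{\xi\in E: Q(\rho_t\xi)\leqslant0\ \text{for all }t\},\qquad
E^u:=\{\xi\in E: Q(\rho_t\xi)\geqslant0\ \text{for all }t\}
\]
are closed, $\rho$-invariant and stable under multiplication by scalars. We argue for $E^s$. The case of $E^u$ follows on reversing the signs of $t$ and $Q$.

\smallskip
\emph{$E^s$ is contracted.} Strict monotonicity forces $Q<0$ on the non-zero vectors of $E^s$. The unit vectors of $E^s$ form a compact set, so $|Q(\xi)|\geqslant\varepsilon|\xi|^m$ on $E^s$ for some $\varepsilon>0$. Along a non-zero orbit in $E^s$ the coordinate $y$ never vanishes, and Lemma~\ref{lem:Q} gives $\frac{d}{dt}|Q|\leqslant-\mu|Q|$. Therefore
\begin{equation}\label{eq:decay}
\varepsilon|\rho_t\xi|^m\leqslant|Q(\rho_t\xi)|\leqslant e^{-\mu t}|\xi|^m\qquad\text{for }\xi\in E^s,\ t\geqslant0.
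\end{equation}

\emph{$E^s$ is a line bundle.} Fix $v\in SM$. The compact sets $\{\xi\in E_v:|\xi|=1,\ Q(\rho_t\xi)\leqslant0\}$ are non-empty, as $\rho_t$ is invertible and $Q$ vanishes on the axes. They shrink as $t$ increases. Hence they have a common point, and $E^s_v\neq\{0\}$. Likewise $E^u_v$ contains a vector $\eta\neq0$, and $Q(\rho_t\eta)\geqslant Q(\eta)>0$ for $t\geqslant0$. Thus $\rho_t\eta$ does not tend to zero as $t\to+\infty$, and by~\eqref{eq:decay} $\eta$ is not in the span of $E^s_v$. So $E^s_v$ is a line, and it does not contain $\eta$. This line depends continuously on $v$ because $E^s$ is closed. Together with the same statements for $E^u$, this gives a continuous splitting $E=E^s\oplus E^u$.

\smallskip
\emph{$E^s$ lifts to $TSM$} (compare~\cite[Proposition~5.1]{W1}). For $\xi\in E^s_v$ with $\rho_t\xi=(y(t),z(t))$, put
\[
\sigma(\xi):=-\int_0^\infty a(\phi_tv)\,y(t)\,dt.
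\]
By~\eqref{eq:decay}, $\sigma$ is a continuous, fibrewise linear function on $E^s$. Clearly $x(t)=\sigma(\rho_t\xi)$ solves $\dot x=ay$. So by~\eqref{eq:jacobi} the vectors $\sigma(\xi)F+yW+zV$, with $\xi=(y,z)\in E^s$, form a continuous $d\phi_t$-invariant line bundle. It is exponentially contracted, by~\eqref{eq:decay} and the boundedness of $\sigma$ on unit vectors. For $E^u$ we use $\int_{-\infty}^0a(\phi_tv)\,y(t)\,dt$ in place of $\sigma$. The two lifts and $F$ span $TSM$, which completes the proof.
\end{proof}

\begin{Remark}
The exponent $m-1$ is found by optimising. For $\alpha>0$ and $y,z>0$ we have
\[
\frac{d}{dt}\log(y^\alpha z)=\alpha\,\frac zy+k\,\frac yz+(\alpha+m-1)b.
\]
This is positive for all such $y,z$ provided $k>(\alpha+m-1)^2b^2/(4\alpha)$. The quadratic form $yz$ corresponds to $\alpha=1$ and leads to $k>m^2b^2/4$, the Anosov criterion of~\cite[Theorem~3.7]{MP1}. The weakest condition occurs at $\alpha=m-1$. It is $k>(m-1)b^2$, which follows from $K_g<0$.
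\end{Remark}

\section{The case of the coupled vortex equations}

We use Hopf's strong maximum principle~\cite[Theorem~3.5]{GT} in the following form, where $\Delta=\operatorname{div}\operatorname{grad}$. If smooth functions $f$ and $c\geqslant0$ on a connected Riemannian manifold satisfy $\Delta f\geqslant cf$, and $f$ attains a non-negative maximum, then $f$ is constant.

The next lemma is contained in~\cite[Lemma~5.2]{MP1}, where the argument is traced to Benoist and Hulin. Applying the maximum principle to $K_g$ itself merges the two steps of that proof.

\begin{Lemma}\label{lem:curvature}
If $(g,A)$ solves~\eqref{eq:vortex}, then $K_g<0$.
\end{Lemma}

\begin{proof}
In a holomorphic coordinate $w$, write $g=e^{2u}|dw|^2$ and $A=h\,dw^m$. Then $K_g=-\Delta u$ and $1+K_g=(m-1)|h|^2e^{-2mu}$. Away from the zeros of $A$ the function $\log|h|$ is harmonic, so $\Delta\log(1+K_g)=2mK_g$. Since $\Delta f\geqslant f\Delta\log f$ for every positive function $f$, we obtain
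\[
\Delta K_g\geqslant 2m(1+K_g)\,K_g.
\]
This also holds at a zero of $A$, for there $K_g$ takes its minimum value $-1$. We apply the maximum principle with $c=2m(1+K_g)\geqslant0$. If the maximum of $K_g$ were non-negative, then $K_g$ would be a non-negative constant. By the Gauss--Bonnet theorem this contradicts $\chi(M)<0$.
\end{proof}

Lemma~\ref{lem:curvature} and Theorem~\ref{thm:negative} together prove:

\begin{Theorem}[Mettler--Paternain]\label{thm:vortex}
The thermostat associated to a solution $(g,A)$ of~\eqref{eq:vortex} is Anosov.
\end{Theorem}

\begin{Remark}
The proofs use only that $m$ is a real number greater than $1$, since $Q$ is then continuous and is differentiated only where $y\neq0$. A holomorphic differential of fractional degree $m>1$ is represented by a function $b+ia$ satisfying~\eqref{eq:CR} on a finite cover of $SM$, and the argument applies unchanged on that cover. This recovers~\cite[Theorem~B]{MP2}, where the range $1<m<2$ requires a different hyperbolicity criterion from the one used in~\cite{MP1}.
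\end{Remark}

\end{document}
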